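\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\PP}{\mathrm P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\tg}{\tilde g}

\begin{document}

\title{Palm distributions characterize\\ log Gaussian Cox processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coeurjolly, M{\o}ller and Waagepetersen showed that passing from a log Gaussian Cox process to a reduced Palm distribution multiplies the random intensity by a deterministic function. We turn their theorem into an equivalence. On a path-connected domain and for a continuous multiplier, the Cox processes with this property are exactly the log Gaussian ones, up to one scalar random factor whose possible laws are explicit. For stationary ergodic processes the factor is absent and continuity need not be assumed. For attractive processes the Cox property need not be assumed. In contrast, the joint intensities of all orders fail to identify a log Gaussian Cox process with Mat\'ern covariance, even among stationary ergodic Cox processes.
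\end{abstract}

\section{Introduction}

A Poisson process has the same law as its reduced Palm versions, and by the theorem of \citet{mecke67} no other point process does. For the log Gaussian Cox process (LGCP) of \citet{coles} and \citet{msw}, the analogue of the first statement is Theorem~1 of \citet{cmw}: if the process is driven by $\Lambda=e^Y$, where $Y$ is Gaussian with covariance function $c$, then its reduced Palm version at $x_1,\ldots,x_n$ is driven by $\Lambda\exp\{\sum_i c(x_i,\cdot)\}$. This paper supplies the analogue of the second statement. We find all Cox processes whose Palm distributions have this form with a continuous multiplier. We also prove, for instance, that a stationary ergodic point process which is an independent thinning of its own reduced Palm version, with retention probabilities bounded away from zero, must be an LGCP.

The closest converse known to us concerns a single random variable, and it is negative. Size biasing rescales the log normal law, but it also rescales infinitely many other laws \citep{chihara,leipnik,pakes,agk}. Our result says that on a path-connected domain this one scalar ambiguity is all that remains, however rough the covariance function is. Two other related results have different hypotheses. \citet{shamov} characterizes Gaussian multiplicative chaos by its Palm distributions, but over a field already assumed to be Gaussian. \citet{hashorva} characterizes Gaussian vectors through exponential tilts along arbitrarily fine lattices, whereas Palm distributions only give access to integer powers of the intensity.

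Section~\ref{s:palm} fixes the notation and says what it means for two point processes to differ only in intensity. Section~\ref{s:main} states the characterization. Section~\ref{s:stat} treats stationary processes, functional summaries and joint intensities, and Section~\ref{s:end} describes what is left open. The proofs are collected in Appendix~A.

\section{Palm distributions and rescaling}\label{s:palm}

Let $S\subseteq\R^d$ be path-connected and locally compact, for example a connected open set or a closed box. A point process is a random subset of $S$ with finitely many points in each compact set. Throughout, $\bX$ is a point process with intensity function $\rho$, and the measure $\alpha(\mathrm dx)=\rho(x)\dd x$ is finite on compact sets and positive on non-empty open subsets of $S$. The abbreviation a.e.\ refers to $\alpha$, and $h$ stands for any non-negative measurable function. Background can be found in \citet{kallenberg}.

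\subsection{Palm distributions and independent thinning}

If a point process $\bZ$ has a $\sigma$-finite $n$-th order factorial moment measure $\beta^{(n)}$, its reduced Palm versions are defined by
\begin{multline*}
\E\sum_{x_1,\ldots,x_n\in\bZ}^{\neq}h(x_1,\ldots,x_n,\bZ\setminus\{x_1,\ldots,x_n\})\\
=\int\E h(x_1,\ldots,x_n,\bZ^!_{x_1,\ldots,x_n})\dd\beta^{(n)}(x_1,\ldots,x_n).
\end{multline*}
A Lebesgue density of $\beta^{(n)}$ is called the $n$-th order joint intensity.

For a Borel function $p:S\to(0,1]$, let $T_p\bZ$ be the independent thinning of $\bZ$ with retention probabilities $p$. Directly from the definitions,
\begin{equation}\label{e:thin}
T_pT_q\bZ\eqd T_{pq}\bZ,\qquad (T_p\bZ)^!_x\eqd T_p(\bZ^!_x)\quad\text{for $\beta^{(1)}$-almost all }x.
\end{equation}
Moreover, the law of $T_p\bZ$ determines that of $\bZ$. Indeed, if $p\ge\epsilon>0$ on a relatively compact Borel set $B$, then
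\[
\E(1-t)^{\#(\bZ\cap B)}=\E\prod_{u\in B\cap T_p\bZ}\{1-t/p(u)\},\qquad 0\le t\le\epsilon .
\]
This determines $\PP(\bZ\cap B=\emptyset)$, and monotone limits give all void probabilities.

Let $r:S\to(0,\infty)$ be Borel. We call $\bZ'$ the \emph{$r$-rescaling} of $\bZ$, and write $\bZ'\eqd r\circ\bZ$, if
\[
T_p\bZ'\eqd T_{rp}\bZ\quad\text{for some $p$ with }0<p\le\min(1,1/r).
\]
Since thinnings can be composed and cancelled, this then holds for every such $p$. When $r\ge1$ it simply says that $\bZ\eqd T_{1/r}\bZ'$. A rescaling may fail to exist. If it exists, its law is unique and its intensity measure is $r\beta^{(1)}$. By \eqref{e:thin}, whenever the left hand sides exist,
\begin{equation}\label{e:rules}
r'\circ(r\circ\bZ)\eqd(r'r)\circ\bZ,\qquad (r\circ\bZ)^!_x\eqd r\circ\bZ^!_x\quad\text{for $\beta^{(1)}$-almost all }x.
\end{equation}

For a function $g$ on $S\times S$, write $g_x=g(x,\cdot)$. The property studied in this paper is
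\begin{equation}\label{P}
\bX^!_x\eqd g_x\circ\bX\quad\text{for a.e. }x\in S. \tag{P}
\end{equation}
It implies that $g$ is the pair correlation function of $\bX$.

\subsection{Cox processes}

We say that $\bX$ is a Cox process driven by a locally finite random measure $M$ if, given $M$, it is Poisson with intensity measure $M$. When $M(\mathrm dx)=\Lambda(x)\dd x$, we also say that it is driven by the random field $\Lambda$. The laws of $\bX$ and $M$ determine each other. For Cox processes, \eqref{P} has the expected meaning.

\begin{lemma}\label{l:cox}
Let $\bX$ be a Cox process driven by $M$, and let $g:S\times S\to[0,\infty)$ be Borel. Then $\bX^!_x$ is a Cox process driven by $g_xM$ for a.e.\ $x$ if and only if, for all $h$,
\begin{equation}\label{e:star}
\E\int_S h(x,M)\,M(\mathrm dx)=\int_S\E h(x,g_xM)\,\alpha(\mathrm dx).
\end{equation}
If $g>0$, this is also equivalent to \eqref{P}.
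\end{lemma}

\section{Characterization by reduced Palm distributions}\label{s:main}

We first describe the processes that appear in the answer. For a covariance function $c$ on $S$, put
\begin{equation}\label{e:sigma}
\sigma^2=\inf\Big\{\sum_{i,j=1}^n a_ia_jc(x_i,x_j):\ n\ge1,\ x_i\in S,\ a_i\in\R,\ \sum_{i=1}^na_i=1\Big\}.
\end{equation}
This is the largest constant for which $c-\sigma^2$ is still a covariance function. Let $Y_0$ be a measurable centred Gaussian field with covariance function $c-\sigma^2$. Let $\xi>0$ be independent of $Y_0$ and satisfy
\begin{equation}\label{e:xi}
\E\{\xi h(\xi)\}=\E h(e^{\sigma^2}\xi)\quad\text{for all }h,
\end{equation}
and set
\begin{equation}\label{e:Lambda}
\Lambda(x)=\rho(x)\,\xi\,\exp\{Y_0(x)-\tfrac12\mathrm{Var}\,Y_0(x)\}.
\end{equation}

The solutions of \eqref{e:xi} are known \citep[see][]{agk}. They have $\E\xi=1$ and $\E\xi^2=e^{\sigma^2}$, so $\xi=1$ if $\sigma^2=0$. If $\sigma^2>0$, then \eqref{e:xi} says that the law of $\log\xi$ is the $N(-\sigma^2/2,\sigma^2)$ density times a $\sigma^2$-periodic measure. Lebesgue measure gives the LGCP with covariance function $c$, while a periodic measure carried by a lattice gives a discrete $\xi$.

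\begin{theorem}\label{t:main}
Let $g:S\times S\to(0,\infty)$ be continuous and put $c=\log g$. Assume at least one of the following:
\begin{itemize}
\item[\rm(H1)] $\bX$ is a Cox process;
\item[\rm(H2)] $g\ge1$;
\item[\rm(H3)] $\iint c\dd\mu\dd\mu>0$ for all compactly supported probability measures $\mu$ on $S$.
\end{itemize}
Then the following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $\bX$ satisfies \eqref{P}.
\item[\rm(b)] For every $n\ge1$, $\bX$ has joint intensity $\prod_i\rho(x_i)\prod_{i<j}g(x_i,x_j)$, and $\bX^!_{x_1,\ldots,x_n}\eqd(g_{x_1}\cdots g_{x_n})\circ\bX$ for a.e.\ $x_1,\ldots,x_n$.
\item[\rm(c)] $c$ is a covariance function, and $\bX$ is a Cox process driven by a field of the form \eqref{e:Lambda}.
\end{itemize}
In particular, if \eqref{P} holds and $\sigma^2=0$, then $\bX$ is the LGCP with intensity $\rho$ and pair correlation function $g$.
\end{theorem}

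For log normal $\xi$, the implication (c)$\Rightarrow$(b) is the theorem of \citet{cmw}; continuity plays no role in that direction. The main new content is (a)$\Rightarrow$(c). It uses one-point Palm distributions only, and positive definiteness of $c$ is among its conclusions. Under (H2) or (H3) it is a characterization among all point processes with intensity $\rho$, and $g\equiv1$ gives Mecke's theorem. Condition (H3) holds for every non-zero stationary covariance function with a spectral density, because the Fourier transform of $\mu$ is analytic.

We have $\sigma^2=0$ if $S$ is unbounded, $c$ is bounded, and $c(x,y)\to0$ as $|x-y|\to\infty$: take $a_i=1/n$ and distant points in \eqref{e:sigma}. If $\sigma^2>0$, there are always solutions other than the LGCP, since by Cram\'er's theorem $\log\Lambda(x)$ is normal only if $\log\xi$ is. Even then, the ratios $\Lambda(x)/\Lambda(y)$ have exactly the joint law they have for the LGCP.

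Each type of hypothesis is needed. On $S=[0,1]\cup[2,3]$, let $\Lambda=\xi$ on $[0,1]$ and $\Lambda=1$ elsewhere, with $\xi$ a discrete solution of $\E\{\xi h(\xi)\}=\E h(e\xi)$. Then \eqref{P} holds with $c$ the indicator function of $[0,1]^2$. The constant \eqref{e:sigma} is zero, but the process is not an LGCP. So connectedness cannot be dropped, and the same example on $[0,3]$ shows that continuity cannot be dropped. Next, let $g(x,y)=\tg(x-y)$, where $\tg$ is even and continuous, $0<\tg\le1$, $\tg(0)<1$, and $1-\tg$ is integrable. For small constant $\rho$ there is a point process with the joint intensities in (b), the Kirkwood closure process \citep{as,kls}. It satisfies \eqref{P}, because $T_{g_x}\bX$ and $\bX^!_x$ have the same joint intensities and these are bounded by $\rho^n$. Here (H1)--(H3) all fail, and so does (c).

The proof of (a)$\Rightarrow$(c) has three parts. The first adapts the idea of \citet{mecke68} that a process which can be obtained by arbitrarily strong thinning is a Cox process.

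\begin{lemma}\label{l:iscox}
Assume \eqref{P}. Then $\bX$ is a Cox process if $g$ is continuous and satisfies {\rm(H2)} or {\rm(H3)}. The same holds if $S=\R^d$ and $g(x,u)=\tg(u-x)$ for a Borel function $\tg:\R^d\to[1,\infty)$.
\end{lemma}

The second part is the heart of the matter. Let $\cV$ be a real vector space with a positive semidefinite symmetric bilinear form and associated seminorm $\|\cdot\|$. Call $\Psi:\cV\to(0,\infty)$ \emph{admissible} if for all $\nu,w\in\cV$ there is a finite positive measure $m$ on $\R$ such that
\begin{equation}\label{e:adm}
\Psi(\nu+tw)=e^{-t^2\|w\|^2/2}\int e^{ty}\,m(\mathrm dy),\qquad t\in\R .
\end{equation}
A \emph{period} of $\Psi$ is a vector $w$ with $\Psi(\cdot+w)=\Psi$. The periods form a group.

\begin{proposition}\label{p:period}
Let $\Psi$ be admissible, and let $\gamma:[0,1]\to\cV$ be a continuous path of periods of $\Psi$. Then every real multiple of $\gamma(1)-\gamma(0)$ is a period of $\Psi$.
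\end{proposition}

This does not follow by a density argument. The integer-valued functions in $L^2[0,1]$ form a closed, path-connected group containing no line, and this is the group that arises below for the Brownian covariance. We show instead that the midpoint of two periods at distance at most $\eta$ can be made a period at the price of a relative error of order $e^{-2\pi^2/\eta^2}$. The estimate is of the kind used for Gaussian smoothing on lattices \citep{mr}. A version of the curve shortening process of \citet{birkhoff} then reaches the midpoint of the ends of a path of small diameter in at most $2^{1+8/\eta^2}$ such operations, whatever its modulus of continuity. The total error vanishes as $\eta\to0$.

The third part applies this to the normalized moment generating function of the log intensity.

\begin{proposition}\label{p:measure}
Let $g:S\times S\to[0,\infty)$ be continuous, and let $M$ be a random measure with mean $\alpha$ satisfying \eqref{e:star}. Then $g>0$, $c=\log g$ is a covariance function, and $M$ is distributed as $\Lambda(x)\dd x$ for some $\Lambda$ of the form \eqref{e:Lambda}.
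\end{proposition}

\section{Stationary processes}\label{s:stat}

In this section $S=\R^d$, and $\bX$ is stationary with intensity $\rho\in(0,\infty)$. Thus $\bX^!_x\eqd\bX^!_o+x$, where $o$ is the origin. A stationary LGCP is one driven by the exponential of a measurable stationary Gaussian field.

\subsection{Characterization without continuity}

Stationarity makes continuity automatic, and ergodicity removes $\xi$.

\begin{theorem}\label{t:stat}
Let $\bX$ be stationary and ergodic.
\begin{itemize}
\item[\rm(i)] Suppose $\bX$ is a Cox process driven by a random field $\Lambda$. Then $\bX$ is a stationary LGCP if and only if $\bX^!_o$ is a Cox process driven by $\tg\Lambda$ for some deterministic Borel function $\tg:\R^d\to[0,\infty)$.
\item[\rm(ii)] $\bX$ is a stationary LGCP with non-negative covariance function if and only if $\bX\eqd T_p(\bX^!_o)$ for some Borel function $p:\R^d\to(0,1]$ which is bounded away from zero near $o$.
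\end{itemize}
Without ergodicity, the Palm condition in {\rm(i)} or {\rm(ii)} implies statement {\rm(c)} of Theorem~\ref{t:main} for a continuous stationary $c$.
\end{theorem}

Part (i) assumes nothing about the regularity of $\tg$ or $\Lambda$, and no moment beyond the first. Part (ii) shows that the thinning relation observed by \citet[Section~3]{cmw} is in fact a defining property.

\subsection{Functional summaries}

Expressing Theorem~\ref{t:stat}(ii) through void probabilities gives a criterion in which no latent field appears.

\begin{corollary}
Let $\bX$ be stationary and ergodic, with a bounded pair correlation function $\tg\ge1$. Then $\bX$ is a stationary LGCP if and only if
\[
\PP(\bX\cap K=\emptyset)=\E\prod_{u\in\bX^!_o\cap K}\{1-1/\tg(u)\}\qquad\text{for all compact }K.
\]
\end{corollary}

For the ball $K=B(o,r)$, the left hand side is $1-F(r)$, where $F$ is the empty space function. If $\tg\equiv1$, the right hand side is $1-G(r)$, where $G$ is the nearest-neighbour distribution function. The quotient of the two sides is therefore a weighted $J$-function, and it equals one for every stationary LGCP with non-negative covariance function.

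\subsection{Joint intensities do not suffice}

\citet{cmw} first identify the joint intensities of the Palm distributions. They then need a different argument for their theorem, because they cannot verify that these intensities determine the law. Doubts based on the log normal moment problem \citep{heyde} go back to \citet{coles}, and \citet{carron} give counterexamples for fields on finitely many sites. The next result shows that the obstacle persists for stationary ergodic processes on $\R^d$, where no factor $\xi$ is available.

\begin{theorem}\label{t:mom}
Let $\bX$ be a stationary LGCP whose covariance function has a spectral density bounded below by $\kappa(1+|\omega|^2)^{-m}$ for some $\kappa,m>0$. Then there is a stationary ergodic Cox process which has the same joint intensities of all orders as $\bX$, but a different law.
\end{theorem}

This covers all Mat\'ern covariance functions, including the exponential one. By Theorem~\ref{t:main}, the new process violates \eqref{P}. Thus the one-point identity \eqref{P} is strictly stronger than the product formula for the joint intensities of all orders.

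\section{Concluding remarks}\label{s:end}

The local lower bound on $p$ in Theorem~\ref{t:stat}(ii) cannot be omitted. Gaussian multiplicative chaos on $\R$ with kernel $c(x,y)=\theta\log_+(1/|x-y|)$, $0<\theta<2$, is a stationary ergodic singular random measure that satisfies \eqref{e:star} with $g=e^c$ off the diagonal \citep{kahane,shamov}. Without the bound, Lemmas~\ref{l:cox} and~\ref{l:iscox} still show that $\bX$ is a Cox process whose driving measure satisfies \eqref{e:star}. We have not been able to decide whether every stationary ergodic solution is then a Gaussian multiplicative chaos.

The proof of Theorem~\ref{t:mom} also yields a continuous process which has all the joint moments of geometric Brownian motion but different one-dimensional distributions; see the end of Appendix~A. The existence of a different process with these moments was posed as a question by \citet[Section~4]{fl}.

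\appendix
\section{Proofs}

\noindent{\it Proof of Lemma~\ref{l:cox}:}
Define the Palm versions $M_x$ of $M$ by
\[
\E\int h(x,M)M(\mathrm dx)=\int\E h(x,M_x)\alpha(\mathrm dx).
\]
Then \eqref{e:star} says that $M_x\eqd g_xM$ for a.e.\ $x$. The Slivnyak--Mecke formula, applied conditionally on $M$, shows that $\bX^!_x$ is a Cox process driven by $M_x$. This gives the first claim. Thinning a Cox process by $p$ multiplies its driving measure by $p$. Hence for $g>0$, \eqref{P} means that $pM_x\eqd pg_xM$ for a positive function $p$, and we may divide by $p$. \qed

\bigskip
\noindent{\it Proof of Lemma~\ref{l:iscox}:}
We start with a criterion. Suppose that rescalings $\bZ_n\eqd r_n\circ\bX$ exist, that $r_n\to\infty$ a.e., and that on each compact set $r_n\ge1$ for large $n$. We claim that $\bX$ is a Cox process. The random measures $M_n=\sum_{u\in\bZ_n}\delta_u/r_n(u)$ all have mean $\alpha$, so a subsequence converges in distribution, in the vague topology, to some $M$. Let $f:S\to[0,1]$ be continuous with compact support. For large $n$,
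\[
\E\prod_{u\in\bX}\{1-f(u)\}=\E\prod_{u\in\bZ_n}\{1-f(u)/r_n(u)\}.
\]
Since $|\prod(1-a_i)-e^{-\sum a_i}|\le\sum a_i^2$ for $a_i\in[0,1]$, the right hand side differs from $\E\exp(-\int f\dd M_n)$ by at most $\int f^2/r_n\dd\alpha$, which tends to zero. So the left hand side equals $\E\exp(-\int f\dd M)$, proving the claim.

If $r\circ\bX$ exists, then \eqref{e:rules} and \eqref{P} give $(r\circ\bX)^!_x\eqd(rg_x)\circ\bX$ for a.e.\ $x$. Given non-empty open sets $O_1,O_2,\ldots$, we can therefore choose $x_i\in O_i$ successively so that $\bX$ has a rescaling by each of the functions $r_n=g_{x_1}\cdots g_{x_n}$. Note also that a continuous $g$ is symmetric, because $g\cdot(\alpha\otimes\alpha)$ is the second order factorial moment measure of $\bX$.

Assume (H2), and let $(x_i)$ visit every non-empty open set infinitely often. Then $r_n\to\infty$ outside $S_0=\{u:g_u\equiv1\}$, so the criterion shows that $\bX\setminus S_0$ is a Cox process. For a.e.\ $x\in S_0$ we have $\bX^!_x\eqd\bX$. Consequently $\bX\cap S_0$ satisfies Mecke's equation conditionally on any event of positive probability determined by $\bX\setminus S_0$. It is thus a Poisson process independent of $\bX\setminus S_0$, and $\bX$ is a Cox process.

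Assume (H3), and let $K$ be compact and non-empty. Let $\mu$ minimize $\iint c\dd\mu\dd\mu$ over the probability measures on $K$, with minimum $I>0$. Perturbing $\mu$ towards $\delta_u$ gives $\int c(x,u)\mu(\mathrm dx)\ge I$ for $u\in K$. Take points $y_i\in K$ whose empirical measures converge weakly to $\mu$, and choose $x_i$ with $|c(x_i,\cdot)-c(y_i,\cdot)|<1/i$ on $K$. By equicontinuity, $n^{-1}\log r_n\to\int c(x,\cdot)\mu(\mathrm dx)$ uniformly on $K$. So $\bX$ has rescalings by functions with arbitrarily large minimum on $K$. Letting $K$ exhaust $S$, we can apply the criterion.

Finally, let $g(x,u)=\tg(u-x)\ge1$. If $\tg=1$ Lebesgue almost everywhere, then $\bX$ is Poisson by Mecke's theorem. Otherwise $A=\{\tg\ge1+\epsilon\}$ has positive measure for some $\epsilon>0$. Choose $(x_i)$ as under (H2). The translates of $A$ by a dense set cover almost all of $\R^d$, so almost every $u$ lies in infinitely many of the sets $x_i+A$. Hence $r_n\to\infty$ a.e., and the criterion applies. \qed

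\bigskip
\noindent{\it Proof of Proposition~\ref{p:period}:}
Fix $0<\eta\le1$ and put $\varepsilon=7e^{-2\pi^2/\eta^2}$. Translates and averages of admissible functions are admissible.

\smallskip
\emph{Step 1: adding one midpoint.} Let $a$ and $b$ be periods of an admissible function $\Psi_1$, with $\|a-b\|\le\eta$. We construct an admissible $\Psi_2$ which has all the periods of $\Psi_1$, has the further period $(a+b)/2$, and satisfies $|\log\Psi_2-\log\Psi_1|\le\varepsilon$ on $\cV$.

Put $w=b-a$, fix $\nu$, and let $\psi(t)=\Psi_1(\nu+tw)$. By \eqref{e:adm}, $\psi$ extends to an entire function of period one, and $|\psi(t+iy)|\le e^{\eta^2y^2/2}\psi(t)$ for real $t$ and $y$. Let $\hat\psi_k=\int_0^1\psi(t)e^{-2\pi ikt}\dd t$. Moving the path of integration to height $y=-2\pi k/\eta^2$ gives $|\hat\psi_k|\le e^{-2\pi^2k^2/\eta^2}\hat\psi_0$. Therefore $|\psi/\hat\psi_0-1|\le3e^{-2\pi^2/\eta^2}$ on $\R$, and so $|\log\psi(1/2)-\log\psi(0)|\le\varepsilon$, uniformly in $\nu$. The function
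\[
\Psi_2=\tfrac12\{\Psi_1+\Psi_1(\cdot+w/2)\}
\]
thus satisfies the required bound. It keeps the periods of $\Psi_1$ and has the period $w/2$, hence also $a+w/2$.

\smallskip
\emph{Step 2: curve shortening.} Assume that $\gamma(0)=0$ and that the range of $\gamma$ has diameter at most $1/2$. Put $v=\gamma(1)/2$. The set
\[
A_0=\{\gamma(t),\ \gamma(1)-\gamma(t):\ 0\le t\le1\}
\]
consists of periods of $\Psi$. Define
\[
A_{n+1}=\{(a+b)/2:\ a,b\in A_n,\ \|a-b\|\le\eta\}.
\]
We claim that $v\in A_n$ for some $n\le1+8/\eta^2$.

A \emph{loop of level $n$} is a sequence $(z_j)_{j\in\mathbb Z}$, together with an integer $N\ge1$, such that for all $j$,
\[
v+z_j\in A_n,\qquad z_{j+N}=-z_j,\qquad\|z_{j+1}-z_j\|\le\eta .
\]
Its radius is $\max_j\|z_j\|$. For large $N$, the points $z_j=\gamma(j/N)-v$, $0\le j\le N$, extend to a loop of level $0$ and radius at most $1/2$.

Consider a loop of level $n$ and radius $R$. If $N\ge2$ and $\|z_{j+1}-z_{j-1}\|\le\eta$ for some $j$, delete all terms whose index is congruent to $j$ modulo $N$. This leaves a loop with $N-1$ in place of $N$. Repeat as long as possible. If we reach $N=1$, then $\|2z_0\|\le\eta$ and $v\pm z_0\in A_n$, so $v\in A_{n+1}$. Otherwise we reach a loop with $\|z_{j+1}-z_{j-1}\|>\eta$ for all $j$. In that case put
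\[
z_j'=(z_j+z_{j+1})/2,\qquad z_j''=(z_j'+z_{j+1}')/2 .
\]
These are loops of levels $n+1$ and $n+2$. Since $\|z'_{j+1}-z'_j\|>\eta/2$, the parallelogram law gives
\[
\|z''_j\|^2=\tfrac12\|z'_j\|^2+\tfrac12\|z'_{j+1}\|^2-\tfrac14\|z'_{j+1}-z'_j\|^2\le R^2-\eta^2/16 .
\]
Starting from $R^2\le1/4$, this second case can occur at most $4/\eta^2$ times. The claim follows.

\smallskip
\emph{Step 3: conclusion.} Keep the assumptions of Step~2. An element of $A_n$ is obtained from $A_0$ by at most $2^n-1$ successive midpoint operations. Applying Step~1 to each of them produces an admissible $\Psi'$ with period $v$ and $|\log\Psi'-\log\Psi|\le2^{1+8/\eta^2}\varepsilon$. Hence
\[
|\log\Psi(\cdot+v)-\log\Psi|\le28\exp\{(8\log2-2\pi^2)/\eta^2\}.
\]
As $8\log2<2\pi^2$, letting $\eta\to0$ shows that $\gamma(1)/2$ is a period of $\Psi$.

The same applies to each initial part of $\gamma$, so $\gamma/2$ is again a path of periods satisfying the assumptions of Step~2. By induction, $2^{-k}\gamma(1)$ is a period for every $k$. Periods form a group, and $\Psi$ is continuous along lines by \eqref{e:adm}, so all real multiples of $\gamma(1)$ are periods. For a general path, cut it into finitely many pieces of diameter at most $1/2$, translate each piece to start at $0$, and add the results. \qed

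\bigskip
\noindent{\it Proof of Proposition~\ref{p:measure}:}

\smallskip
\emph{Step 1: a density for $M$.} By \eqref{e:star},
\[
\E\{M(A)M(B)\}=\int_A\int_Bg\dd\alpha\dd\alpha,
\]
so $g$ is symmetric. Let $B_\epsilon(x)$ be the open $\epsilon$-ball in $S$ around $x$, which is relatively compact for small $\epsilon$, and put $L_\epsilon(x)=M\{B_\epsilon(x)\}/\alpha\{B_\epsilon(x)\}$. Then $\E\{L_\epsilon(x)L_{\epsilon'}(y)\}\to g(x,y)$ as $\epsilon,\epsilon'\to0$. So $L_\epsilon(x)$ converges in mean square to some $L(x)\ge0$, with $\E L(x)=1$ and $\E\{L(x)L(y)\}=g(x,y)$. The field $L$ is mean square continuous, and we take a measurable version. Expanding the square shows that $\E\{M(A)-\int_AL\dd\alpha\}^2=0$ for relatively compact $A$. Thus $M=L\alpha$ almost surely.

\smallskip
\emph{Step 2: tilting.} Let $x,u_1,\ldots,u_k\in S$, and let $f\ge0$ be bounded and Lipschitz on $\R^k$. Apply \eqref{e:star} to
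\[
h(y,M)=\frac{1\{y\in B_\epsilon(x)\}}{\alpha\{B_\epsilon(x)\}}\,f\{L_\epsilon(u_1),\ldots,L_\epsilon(u_k)\}.
\]
Replacing $M$ by $g_yM$ multiplies $L_\epsilon(u_i)$ by $g(x,u_i)+o(1)$, uniformly in $M$ and in $y\in B_\epsilon(x)$. In the limit we obtain
\begin{equation}\label{e:tilt}
\E\{L(x)h(L)\}=\E h(g_xL)
\end{equation}
for $h(L)=f\{L(u_1),\ldots,L(u_k)\}$, and therefore for every $h$ depending on finitely many coordinates. The choice $h(L)=1\{L(x)=0\}$ gives $\PP\{g(x,x)L(x)=0\}=0$. So $L(x)>0$ almost surely, and $g(x,y)=\E\{L(x)L(y)\}>0$.

\smallskip
\emph{Step 3: periodicity.} Put $c=\log g$ and $W(x)=\log L(x)+c(x,x)/2$. Let $\cV$ be the space of finitely supported signed measures on $S$. Write $\langle\mu,\nu\rangle=\iint c\dd\mu\dd\nu$ and $W(\nu)=\int W\dd\nu$, and define
\[
\Psi(\nu)=\E\exp\{W(\nu)-\langle\nu,\nu\rangle/2\}\in(0,\infty].
\]
Apply \eqref{e:tilt} to $\exp\{W(\nu)-\langle\nu,\nu\rangle/2-\langle\nu,\delta_x\rangle\}$. This gives
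\[
\Psi(\nu+\delta_x)=\Psi(\nu),\qquad\nu\in\cV,\ x\in S.
\]
Hence $\Psi(\nu)=1$ whenever $\nu$ has integer weights, of either sign. Every element of $\cV$ is a convex combination of such measures, so $\Psi$ is finite by H\"older's inequality. For $\nu$ with integer weights,
\[
1\le\E e^{W(\nu)}\,\E e^{-W(\nu)}=e^{\langle\nu,\nu\rangle}.
\]
By scaling and approximation, $\|\nu\|^2=\langle\nu,\nu\rangle\ge0$ on $\cV$, that is, $c$ is a covariance function. Furthermore, $\Psi$ is admissible, because
\[
\Psi(\nu+tw)=e^{-t^2\|w\|^2/2}\,\E\big[e^{W(\nu)-\|\nu\|^2/2}\,e^{t\{W(w)-\langle\nu,w\rangle\}}\big].
\]
The map $x\mapsto\delta_x$ is continuous for $\|\cdot\|$, and $S$ is path-connected. By Proposition~\ref{p:period}, $t(\delta_x-\delta_y)$ is a period for all $t\in\R$ and $x,y\in S$. So $\Psi(\nu)$ depends only on the total mass $\nu(S)$:
\begin{equation}\label{e:mgf}
\E e^{W(\nu)}=e^{\|\nu\|^2/2}\,\varphi\{\nu(S)\},
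\end{equation}
where $\varphi$ has period one and $\varphi(0)=1$.

\smallskip
\emph{Step 4: the factor $\xi$.} Choose $\nu_k$ with $\nu_k(S)=1$ and $\|\nu_k\|^2\to\sigma^2$. By \eqref{e:mgf}, $\E e^{tW(\nu_k)}\to e^{\sigma^2t^2/2}\varphi(t)$ for every real $t$. By the continuity theorem for moment generating functions, the limit equals $\E e^{t\tau}$ for some real random variable $\tau$. Let $Y_0$ be a measurable centred Gaussian field with covariance function $c-\sigma^2$, independent of $\tau$. Then $\tau+Y_0$ also satisfies \eqref{e:mgf}, so it has the same finite dimensional distributions as $W$.

Put $\xi=e^{\tau-\sigma^2/2}$. Then $\E\xi^t=e^{\sigma^2t(t-1)/2}\varphi(t)$, and so $\E\xi^{t+1}=\E(e^{\sigma^2}\xi)^t$ for all real $t$. This is \eqref{e:xi}. The mean square continuous fields $L$ and $\xi\exp(Y_0-\frac12\mathrm{Var}\,Y_0)$ have the same finite dimensional distributions. Approximation by Riemann sums shows that their integrals with respect to $\alpha$ over relatively compact sets have the same joint laws. \qed

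\bigskip
\noindent{\it Proof of Theorem~\ref{t:main}:}
Clearly (b) implies (a). Under (a), $\bX$ is a Cox process by (H1) or Lemma~\ref{l:iscox}, and (c) follows from Lemma~\ref{l:cox} and Proposition~\ref{p:measure}.

Assume (c), and put $L=\xi\exp(Y_0-\frac12\mathrm{Var}\,Y_0)$. Weighting the probability measure by $L(x)$ keeps $\xi$ and $Y_0$ independent. It multiplies $\xi$ by $e^{\sigma^2}$, by \eqref{e:xi}, and it shifts $Y_0$ by $c(x,\cdot)-\sigma^2$, by the Cameron--Martin formula. So \eqref{e:tilt} holds, and by iteration
\[
\E\Big\{h(L)\prod_{i=1}^nL(x_i)\Big\}=\prod_{i<j}g(x_i,x_j)\;\E h(g_{x_1}\cdots g_{x_n}L).
\]
This identity extends to functions of the measure $L\alpha$, as in Step~4 above. The multivariate Slivnyak--Mecke formula, applied conditionally on $L$, now gives the stated joint intensities. It also shows that $\bX^!_{x_1,\ldots,x_n}$ is a Cox process driven by $g_{x_1}\cdots g_{x_n}\Lambda$. This proves (b). \qed

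\bigskip
\noindent{\it Proof of Theorem~\ref{t:stat}:}
For a stationary LGCP, both Palm conditions follow from the theorem of \citet{cmw}, with $\tg=1/p=\exp\{c(o,\cdot)\}\le\exp\{c(o,o)\}$.

Conversely, assume one of them, and put $\tg=1/p$ in case (ii). By stationarity and Lemmas~\ref{l:cox} and~\ref{l:iscox}, $\bX$ is a Cox process whose driving measure $M$ satisfies \eqref{e:star} with $g(x,u)=\tg(u-x)$. We first show that for some finite $q$ and all sufficiently small cubes $B$,
\begin{equation}\label{e:second}
\E M(B)^2\le q\rho^2|B|^2 .
\end{equation}
In case (ii) this is immediate, as the left hand side is $\rho^2\int_B\int_B\tg(u-x)\dd u\dd x$.

In case (i), define for a locally finite measure $m$
\[
\lambda(x,m)=\limsup_{k\to\infty}\ m\{B(x,1/k)\}/|B(x,1/k)|.
\]
We may take $\Lambda=\lambda(\cdot,M)$. Almost surely, $M$-almost every $x$ is a Lebesgue point of $\lambda(\cdot,M)$, with a finite value. By \eqref{e:star}, for a.e.\ $x$, almost surely, $x$ is such a point of $\lambda(\cdot,g_xM)$. In particular, $g_x\Lambda$ has the finite approximate limit $\lambda(x,g_xM)$ at $x$. By Fubini's theorem, for a.e.\ $x$ we also have that $\E\Lambda(x)=\rho$ and that $\Lambda$ almost surely has the approximate limit $\Lambda(x)$ at $x$. Taking the quotient for one realization with $\Lambda(x)>0$ shows that $\tg$ has a finite approximate limit $q$ at $o$. It follows that $\lambda(x,g_xM)=q\Lambda(x)$ almost surely, for a.e.\ $x$. Now \eqref{e:star} with $h(x,m)=1_B(x)\lambda(x,m)$ gives $\E\int_B\Lambda^2\dd x=q\rho^2|B|$, and \eqref{e:second} follows from the Cauchy--Schwarz inequality.

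In both cases, \eqref{e:second} gives, for small cubes $A$ and $B$,
\[
\int_A\int_B\tg(u-x)\dd u\dd x=\rho^{-2}\,\E\{M(A)M(B)\}\le q|A||B| .
\]
So $\tg$ is essentially bounded. It is of positive type, being proportional to the density of a second moment measure. Such a function agrees almost everywhere with a continuous one \citep[Section~3.3]{folland}. Changing $\tg$ on a null set does not affect \eqref{e:star}, because $M$ almost surely gives no mass to a fixed null set. Proposition~\ref{p:measure} now yields statement (c).

If $\bX$ is ergodic, then $\#(\bX\cap[0,n]^d)/n^d\to\rho$ in mean. The conditional expectation of this ratio given $\xi$ is $\rho\xi$. Hence $\xi=1$ and $\sigma^2=0$, and $\bX$ is a stationary LGCP with covariance function $\log\tg$. In case (ii) this function is non-negative. \qed

\bigskip
\noindent{\it Proof of Theorem~\ref{t:mom}:}
Let $e^Y$ drive $\bX$, where $Y$ has covariance function $c$. We may assume that $m$ is an integer with $m>d/2$.

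\smallskip
\emph{Step 1: splitting off local components.} Equip the Sobolev space $H^m(\R^d)$ with the inner product $(u,v)=\beta\int u\,(1-\Delta)^mv\dd x$. Choose $\beta>0$ so that its reproducing kernel $k$ has spectral density $\kappa(1+|\omega|^2)^{-m}$. Then $c-k$ is a covariance function. Let $Q=(0,1)^d$, and let $k_0$ be the reproducing kernel of the closure of $C_c^\infty(Q)$. The integer translates of this subspace are mutually orthogonal, so
\[
c'(x,y)=c(x,y)-\sum_{j\in\mathbb Z^d}k_0(x-j,y-j)
\]
is a covariance function. We can therefore write $Y\eqd Y'+\sum_jV_j(\cdot-j)$ with independent terms. Here $Y'$ is Gaussian with covariance function $c'$, and the $V_j$ are copies of a centred Gaussian field $V$ with covariance function $k_0$. The increments of $V$ have variances bounded by those for the H\"older continuous kernel $k$. So $V$ has a continuous version, which vanishes outside $Q$. Let $P$ be its law.

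\smallskip
\emph{Step 2: perturbing one component.} We use Stieltjes' function $s(z)=\exp(-z^{1/4})\sin(z^{1/4})$. For integers $n\ge0$ and real $t>0$,
\begin{equation}\label{e:stieltjes}
\int_0^\infty z^ns(z)\dd z=0,\qquad\int_0^\infty\frac{s(z)}{z+t}\dd z=\pi\exp(-\sqrt2\,t^{1/4})>0 .
\end{equation}
Both identities follow by contour integration of $\exp\{-\sqrt2(-\zeta)^{1/4}\}$, which decays rapidly on $\mathbb C\setminus[0,\infty)$ and jumps by $2is(z)$ across the cut.

Fix a non-zero $b\in C_c^\infty(Q)$ with $b\ge0$. Put $\ell=32m$ and $a_z=\log(1+zb^\ell)$ for $z\ge0$. Thus $a_z=\chi(z^{1/\ell}b)$, where $\chi(t)=\log(1+t^\ell)$ has bounded derivatives of every positive order on $[0,\infty)$. Consequently
\begin{equation}\label{e:az}
\|a_z\|_{C^{2m}}\le C(1+z)^{1/16}.
\end{equation}
Choose $R$ so that $D=\{v:\sup|v|\le R\}$ has $P(D)>0$, and define a finite signed measure by
\[
P^*(A)=\int_0^\infty s(z)\,\PP(V\in D,\ V+a_z\in A)\dd z .
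\]
By the Cameron--Martin formula, its density with respect to $P$ at $v$ is
\[
\int_0^\infty s(z)\,1_D(v-a_z)\exp\Big\{\beta\int(v-a_z)(1-\Delta)^ma_z\dd x+\tfrac12(a_z,a_z)\Big\}\dd z .
\]
By \eqref{e:az}, the exponent is at most $C'(1+z)^{1/8}$ when $v-a_z\in D$. The density is therefore bounded. Since $e^{a_z}=1+zb^\ell$ is affine in $z$, the first part of \eqref{e:stieltjes} gives
\[
\int\prod_{i=1}^ne^{v(x_i)}\,P^*(\mathrm dv)=0\qquad\text{for all }n\ge0\text{ and }x_1,\ldots,x_n .
\]
So for small $\epsilon>0$, $P+\epsilon P^*$ is the law of a continuous field $\tilde V$ such that $e^{\tilde V}$ and $e^V$ have the same joint moments. On the other hand,
\begin{equation}\label{e:differ}
\E e^{-\tilde V(x)}-\E e^{-V(x)}=\epsilon\,\E\{1_D(V)e^{-V(x)}\}\int_0^\infty\frac{s(z)\dd z}{1+zb(x)^\ell}.
\end{equation}
By \eqref{e:stieltjes}, this is positive where $b(x)>0$ and zero elsewhere.

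\smallskip
\emph{Step 3: reassembling.} Take $Y'$, copies $\tilde V_j$ of $\tilde V$, and a uniform point $U$ of $Q$, all independent. Put
\[
\tilde Y(x)=Y'(x+U)+\sum_j\tilde V_j(x+U-j).
\]
The Gaussian field $Y'$ is stationary and mixing under $\mathbb Z^d$, because $c'$ is invariant under integer shifts and tends to zero at large distances by the Riemann--Lebesgue lemma. The independent family $(\tilde V_j)$ is also mixing. After the uniform shift, $\tilde Y$ is therefore stationary and ergodic under $\R^d$, and so is the Cox process driven by $e^{\tilde Y}$. Conditioning on $U$ and using independence shows that $e^{\tilde Y}$ and $e^Y$ have the same joint moments. The two Cox processes thus have the same joint intensities. By \eqref{e:differ}, however, $\E\int_Qe^{-\tilde Y}\dd x>\E\int_Qe^{-Y}\dd x$. Hence the driving measures have different laws, and so do the point processes. \qed

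\bigskip
For the statement about geometric Brownian motion in Section~\ref{s:end}, take $d=m=\beta=1$. On $C_c^\infty(0,1)$, the $H^1$ norm dominates the Cameron--Martin norm of Brownian motion $B$, so $\min(x,y)-k_0(x,y)$ is a covariance function on $[0,\infty)$. Thus $B\eqd B'+V$ with independent continuous terms. With $\tilde V$ independent of $B'$, the process $\exp(B'+\tilde V)$ has the joint moments of $\exp(B)$. By \eqref{e:differ}, its distribution differs from that of $\exp(B)$ at every time at which $b>0$.

\end{document}
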